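\documentclass[10pt]{article}
\usepackage{amssymb,mathtools,amsthm,indentfirst}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\id}{\mathrm{id}}
\newcommand{\fr}[1]{\langle#1\rangle}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Ker}{Ker}
\newcommand*{\head}[1]{\subsubsection*{\mathversion{bold}#1}}
\newcommand*{\subhead}[1]{\par\addvspace\medskipamount
  \noindent{\mathversion{bold}\bfseries\itshape #1\/}}
\newenvironment{claim}[1][]
  {\begin{trivlist}\item[\hskip\labelsep{\bfseries #1}]\itshape}
  {\end{trivlist}}

\begin{document}

\title{\large\bf A short proof of Podkorytov's theorem\\
on straight homotopy invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
A homotopy invariant of maps $X\to Y$ is straight if it depends linearly on the graph of the map. Podkorytov proved that, for $X$ of the homotopy type of a finite CW-complex and $Y$ of the homotopy type of a CW-complex, these invariants are exactly the linear functions of the chain homotopy class of the map. We give a short proof. One implication is reduced to an explicit formula and two telescoping sums, the other to a limit along an ultrafilter.
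\end{abstract}


\head{\S~1. Introduction}

We reprove the main theorem of \cite{P}, keeping the terminology of that paper.

\subhead{Straight invariants.}
The free abelian group on a set $X$ is denoted by $\fr X$, and its basis elements by $\fr x$, $x\in X$. The linear extension of a map $a\colon X\to Y$ is denoted by $\fr a\colon\fr X\to\fr Y$. Consider the homomorphisms $\fr X\to\fr Y$ that send each basis element to a basis element or to zero. Their integer combinations form the group $L(X,Y)$.

For spaces $X$, $Y$ and an abelian group $M$, a function $f\colon[X,Y]\to M$ is a {\it straight invariant\/} if some homomorphism $F\colon L(X,Y)\to M$ satisfies $F(\fr a)=f([a])$ for every continuous $a\colon X\to Y$.

\subhead{The theorem.}
We write $SX$ for the singular chain complex of $X$ and $[SX,SY]$ for the group of chain maps modulo chain homotopy. The {\it main invariant\/} is
$$
h\colon[X,Y]\to[SX,SY],\qquad h([a])=[Sa].
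$$
{\it Valid\/} spaces are those of the homotopy type of a CW-complex. {\it Finitary\/} spaces are those of the weak homotopy type of a finite one.

\begin{claim}[1.1. Theorem {\rm(Podkorytov \cite{P})}.]
Suppose that $X$ and $Y$ are valid and $X$ is finitary. Then, for any abelian group $M$, the straight invariants $[X,Y]\to M$ are precisely the functions $d\circ h$, where $d\colon[SX,SY]\to M$ is a homomorphism.
\end{claim}

Sufficiency (each $d\circ h$ is straight) is Proposition~5.1, and necessity is Proposition~7.1. As in \cite{P}, the former needs no hypothesis on $X$ and the latter none on $Y$.

\subhead{Comparison with the original proof.}
The only earlier proof known to us is that of \cite[\S\S~3--12]{P}.

There, necessity is obtained from a cocartesian square. The argument involves fibrant models, the Dold--Kan correspondence, coherent extension operators for maps to a contractible simplicial set, and a reduction to connected $Y$. We use none of these and write $d$ down. If $X$ is a finite polyhedron, then
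$$
d([v])=F\Bigl(\sum_\sigma\fr{v(\sigma)}\,\kappa\,e_\sigma\Bigr),
$$
where $\sigma$ runs over the simplices of $X$, and $\kappa$ and $e_\sigma$ are given by one-line formulas (\S~6).

For sufficiency we keep Podkorytov's plan: map $Y$ to a space with addition, and split off a subgroup of $L$ on which pointwise summation gives continuous maps. Our Lemma~4.1 is a version of his Lemma~6.7, with a different proof. In \cite{P}, the subgroup is an intersection of two, which are treated by two quoted freeness theorems for rings generated by idempotents. Here it is a single kernel, and continuity is almost its definition. We need only N\"obeling's theorem on bounded functions, whose proof we include (\S~3). Thus nothing but textbook algebra and homotopy theory is assumed.

\subhead{Other sources.}
The argument of \S~3 is Bergman's. The operation $\ell$ of \S~4 is a form of the standard part map of nonstandard analysis. The word notation and the contraction $\kappa$ of \S~6 are those of the cobar construction, and the $e_\sigma$ are analogues of Whitney's elementary forms \cite{W}. The formula for $d$ is modelled on the composite of the Dold--Kan correspondence with the homomorphism of \cite[\S~11]{P}.


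\head{\S~2. Notation}

$C(X,Y)$ is the set of continuous maps. The composition sign is often omitted. For $w\in\fr Y$, the norm $\|w\|$ is the sum of the absolute values of the coefficients of $w$. Two properties of $L$ are seen on generators: the composite of $u\in L(X,Y)$ and $u'\in L(Y,Y')$ lies in $L(X,Y')$, and $\sup_x\|u\fr x\|<\infty$ for $u\in L(X,Y)$.

For a set $\Omega$, the group of bounded functions $\Omega\to\Z$ is denoted by $B(\Omega)$.


\head{\S~3. The group $B(\Omega)$}

We give Bergman's proof \cite{B} of N\"obeling's theorem, arranged so that its main induction is finite; cf.\ \cite[\S~97]{F} and \cite{A}.

Here monomials are square-free, and polynomials are their integer combinations. The variables are linearly ordered. Of two monomials, the greater is the one containing the greatest variable in which they differ.

\begin{claim}[3.1. Lemma.]
If a non-zero polynomial $p$ in $t_1<\dots<t_k$ vanishes on a set $A\subseteq\{0,1\}^k$, then so does some polynomial with the same leading monomial and with leading coefficient $1$.
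\end{claim}

\begin{proof}
Induction on $k$. If $k=0$, then $A$ is empty and we take $1$. For $k>0$, write $p=p_0+t_kp_1$ with $p_0$, $p_1$ free of $t_k$, and put $A_i=\{\alpha:(\alpha,i)\in A\}$, $i=0,1$. If $p_1=0$, apply the induction hypothesis to $p_0$ and $A_0\cup A_1$. Otherwise apply it to $p_1$, which vanishes on $A_0\cap A_1$, and call the result $q_1$. Every function $\{0,1\}^{k-1}\to\Z$ is given by a polynomial, so there is a polynomial $q_0$ equal to $-q_1$ on $A_1$ and to $0$ on the rest of $\{0,1\}^{k-1}$. It vanishes on $A_0$. Take $q_0+t_kq_1$.
\end{proof}

\begin{claim}[3.2. Corollary {\rm(N\"obeling \cite{N})}.]
The abelian group $B(\Omega)$ is free.
\end{claim}

\begin{proof}
Take a variable for each subset of $\Omega$ and well-order the variables. Then the monomials are well-ordered too. Substituting indicator functions for the variables, we assign to each monomial a value in $B(\Omega)$. These values generate $B(\Omega)$. Call a monomial {\it good\/} if its value is not an integer combination of values of smaller monomials. By transfinite induction, the values of good monomials still generate $B(\Omega)$. A non-trivial relation among them would be a non-zero polynomial in some variables $t_1<\dots<t_k$ that vanishes on the image of the corresponding map $\Omega\to\{0,1\}^k$. By Lemma~3.1, its leading monomial would not be good. So there is no such relation.
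\end{proof}


\head{\S~4. The homomorphism $g\colon L(X,T)\to C(X,T)$}

In this section, $X$ is a CW-complex and $T$ is an abelian group with a Hausdorff topology such that
\begin{itemize}
\item[$(*)$] for any compact $C\subseteq T$ and any integers $k_1,\dots,k_m$, the map $C^m\to T$, $(t^1,\dots,t^m)\mapsto\sum k_it^i$, is continuous.
\end{itemize}
Continuity on $X$ is tested on closed cells, so $C(X,T)$ is a group under pointwise addition.

\subhead{The operation $\ell$.}
Fix a non-principal ultrafilter on $\N$. The words ``almost all'' and the symbol $\lim$ refer to it. Let $T^*$ be the set of classes of sequences in $T$, two sequences being identified if they agree for almost all $n$. Put $\hat T=T\sqcup T^*$. For a sequence $t=(t_n)$ in $T$, define $\ell(t)\in\hat T$ by
$$
\ell(t)=
\begin{cases}
\lim t_n\in T&\text{if some compact set contains $t_n$ for almost all $n$,}\\
\text{the class of $t$ in $T^*$}&\text{otherwise.}
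\end{cases}
$$
In both cases, $\ell(t)$ depends only on the class of $t$.

Let $w=(w_n)$ be a sequence in $\fr T$ with bounded norms. There are finitely many possibilities for the list of non-zero coefficients of $w_n$, so one of them occurs for almost all $n$. Hence there is a presentation
\begin{equation}\label{pres}
w_n=\sum_{i=1}^mk_i\fr{t^i_n}\qquad\text{for almost all $n$}
\end{equation}
which is {\it reduced\/}: the $k_i$ are non-zero and the sequences $t^i$ have distinct classes. Put
$$
\ell(w)=\sum_{i=1}^mk_i\fr{\ell(t^i)}\in\fr{\hat T}.
$$
All presentations \eqref{pres}, reduced or not, give the same result. Indeed, subtract one from another and collect the terms whose sequences have the same class. The remaining sequences take pairwise distinct values for almost all $n$, so the collected coefficients are zero. It follows that $\ell(w)$ is additive in $w$. Also, $\|\ell(w)\|\le\sup_n\|w_n\|$.

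\begin{claim}[4.1. Lemma.]
Some homomorphism $g\colon L(X,T)\to C(X,T)$ takes $\fr a$ to $a$ for every $a\in C(X,T)$.
\end{claim}

\begin{proof}
Let $\Xi$ be the set of sequences in $X$ that converge in the ordinary sense. For $\xi=(x_n)\in\Xi$ with limit $x$ and for $u\in L(X,T)$, put
$$
\phi_\xi(u)=\ell\bigl((u\fr{x_n})_n\bigr)-u\fr x\in\fr{\hat T}.
$$
For fixed $u$, the norms $\|\phi_\xi(u)\|$ are bounded. So, taking coefficients, we get a homomorphism $\phi\colon L(X,T)\to B(\Xi\times\hat T)$. By Corollary~3.2, its image is a subgroup of a free abelian group and thus is free. Therefore there is a projection $\pi$ of $L(X,T)$ onto $\Ker\phi$.

For $a\in C(X,T)$, we have $\fr a\in\Ker\phi$, because the points $a(x_n)$ converge to $a(x)$ and form a compact set together with it.

For $u\in\Ker\phi$, define $\bar u\colon X\to T$ by letting $\bar u(x)$ be the formal sum $u\fr x$ evaluated in the group $T$. We check that $\bar u$ is continuous. Let $x_n\to x$, and take a reduced presentation \eqref{pres} of $w_n=u\fr{x_n}$. Then
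$$
\sum_ik_i\fr{\ell(t^i)}=u\fr x\in\fr T.
$$
A term with $\ell(t^i)\in T^*$ would have nothing to cancel with, since the classes are distinct. So there is no such term, and one compact set contains $t^1_n,\dots,t^m_n$ for almost all $n$. By $(*)$,
$$
\lim\bar u(x_n)=\lim\sum_ik_it^i_n=\sum_ik_i\,\ell(t^i)=\bar u(x).
$$
If $\bar u$ were discontinuous, so would be its composite with the characteristic map of some cell. This would give a sequence $x_n\to x$ with all $\bar u(x_n)$ outside a neighbourhood of $\bar u(x)$, contrary to the last equality.

Now set $g(u)=\overline{\pi(u)}$.
\end{proof}


\head{\S~5. Sufficiency}

We use two standard facts about geometric realization; see \cite[\S\S~14, 16, 17]{M} or \cite[Ch.~I]{GJ}.
\begin{itemize}
\item[(a)] The natural map $\epsilon_Y\colon|\Sing Y|\to Y$, where $\Sing Y$ is the singular simplicial set, is a homotopy equivalence if $Y$ is valid.
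\item[(b)] The realization $|G|$ of a simplicial abelian group $G$ is a Hausdorff space and an abelian group satisfying $(*)$. Since $G$ is a Kan complex, realization gives a group isomorphism $[U,G]\to[|U|,|G|]$ for any simplicial set $U$.
\end{itemize}

\begin{claim}[5.1. Proposition.]
If $Y$ is valid, then, for any space $X$ and any homomorphism $d\colon[SX,SY]\to M$, the invariant $d\circ h$ is straight.
\end{claim}

\begin{proof}
Put $U=\Sing X$ and $V=\Sing Y$. Let $G$ be the free simplicial abelian group on $V$, so that $G_n=S_nY$, and let $c\colon V\to G$ be the inclusion. A simplicial map $U\to G$ extends linearly to a chain map $SX\to SY$, and homotopic maps give chain homotopic ones. In view of (b), this defines a homomorphism
$$
\theta\colon[|U|,|G|]\cong[U,G]\to[SX,SY].
$$
It takes the class of $|c|\circ|\Sing a|$ to $[Sa]$, $a\in C(X,Y)$. By (a), $\epsilon_Y$ has a homotopy inverse $j$, and
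$$
j\circ a\circ\epsilon_X=j\circ\epsilon_Y\circ|\Sing a|\simeq|\Sing a|.
$$
Take $g\colon L(|U|,|G|)\to C(|U|,|G|)$ from Lemma~4.1. The homomorphism
$$
H\colon L(X,Y)\to[SX,SY],\qquad
H(u)=\theta\bigl[g\bigl(\fr{|c|\circ j}\,u\,\fr{\epsilon_X}\bigr)\bigr],
$$
satisfies $H(\fr a)=\theta[\,|c|\circ j\circ a\circ\epsilon_X]=[Sa]$. Set $F=d\circ H$.
\end{proof}


\head{\S~6. The homomorphisms $\kappa$ and $e_\sigma$}

\subhead{Points as words.}
We take the standard simplex in the form
$$
\Delta^n=\{(y_1,\dots,y_n):0\le y_1\le\dots\le y_n\le1\}
$$
and put $y_0=0$, $y_{n+1}=1$. The barycentric coordinates are $y_{j+1}-y_j$, $0\le j\le n$. The face map $\delta^j\colon\Delta^n\to\Delta^{n+1}$, $0\le j\le n+1$, repeats $y_j$; in particular, $\delta^0$ puts $0$ in front and $\delta^{n+1}$ appends $1$. Let
$$
\delta=\sum_{j=0}^{n+1}(-1)^j\fr{\delta^j}\in L(\Delta^n,\Delta^{n+1}).
$$
We identify $\fr y$, $y\in\Delta^n$, with the word $\fr{y_1}\cdots\fr{y_n}$. Thus all the groups $\fr{\Delta^n}$ lie in the free associative ring on the letters $\fr t$, $t\in[0,1]$.

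\subhead{The contraction $\kappa$.}
Define $\kappa\in L(\Delta^{n+1},\Delta^n)$, $n\ge0$, as follows: it deletes the first letter of a word if that letter is $\fr0$, and sends the word to zero otherwise. On non-empty words, $\kappa\fr{\delta^0}=\id$ and $\kappa\fr{\delta^{j+1}}=\fr{\delta^j}\kappa$. Hence
\begin{equation}\label{contr}
\delta\kappa+\kappa\delta=\id\qquad\text{on $\fr{\Delta^{n+1}}$, $n\ge0$.}
\end{equation}

\subhead{The homomorphisms $e_\sigma$.}
Fix $N\ge0$. A {\it face\/} is a sequence of integers $\sigma=(i_0<\dots<i_n)$ in $[0,N]$, $n\ge0$. The same letter denotes the affine embedding $\Delta^n\to\Delta^N$ with these vertices:
\begin{equation}\label{face}
\fr{\sigma(y)}=\fr0^{i_0}\fr{y_1}^{i_1-i_0}\cdots\fr{y_n}^{i_n-i_{n-1}}\fr1^{N-i_n}.
\end{equation}
The incidence number $[\tau:\sigma]$ is $(-1)^j$ if $\sigma=\tau\delta^j$, and is $0$ if there is no such $j$.

Given a point $x\in\Delta^N$, we write
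$$
\lambda_i=\fr{x_i}\quad(0\le i\le N+1),\qquad
z_i=\lambda_i-\lambda_{i+1}\quad(0\le i\le N).
$$
For a face $\sigma=(i_0<\dots<i_n)$, define $e_\sigma\in L(\Delta^N,\Delta^{n+1})$ by
$$
e_\sigma\fr x=z_{i_0}z_{i_1}\cdots z_{i_n}.
$$
Multiplying out, we have
\begin{equation}\label{alt}
e_\sigma=\sum_{\alpha\in\{0,1\}^{n+1}}(-1)^{\alpha_0+\dots+\alpha_n}\fr{b_\alpha},
\qquad
b_\alpha(x)=(x_{i_0+\alpha_0},\dots,x_{i_n+\alpha_n}),
\end{equation}
where each $b_\alpha$ is a continuous map $\Delta^N\to\Delta^{n+1}$.

\begin{claim}[6.1. Lemma.]
$\delta e_\sigma=\sum_\tau[\tau:\sigma]\,e_\tau$.
\end{claim}

\begin{proof}
Apply $\delta$ to $z_{i_0}\cdots z_{i_n}$. The term $\fr{\delta^0}$ puts $\lambda_0$ in front, and $\fr{\delta^{n+2}}$ appends $\lambda_{N+1}$. The term $\fr{\delta^{j+1}}$, $0\le j\le n$, replaces the factor $z_i$, $i=i_j$, by
$$
\lambda_i^2-\lambda_{i+1}^2=\lambda_iz_i+z_i\lambda_{i+1}.
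$$
So each summand arises by inserting one letter into the product. Put $i_{-1}=-1$ and $i_{n+1}=N+1$. The letters inserted after the first $j$ factors, $0\le j\le n+1$, come from $\delta^j$ and $\delta^{j+1}$. Taken with their signs, they add up to
$$
(-1)^j(\lambda_{i_{j-1}+1}-\lambda_{i_j})=(-1)^j\sum_{i_{j-1}<k<i_j}z_k.
$$
Inserting $(-1)^jz_k$ at this place gives $[\tau:\sigma]\,e_\tau\fr x$ for $\tau=\sigma\cup\{k\}$.
\end{proof}

\begin{claim}[6.2. Lemma.]
$\sum_\sigma\fr\sigma\,\kappa\,e_\sigma=\id$ on $\fr{\Delta^N}$.
\end{claim}

\begin{proof}
Take $x\in\Delta^N$, and let $p$ be the index with $x_p=0<x_{p+1}$. Then $\kappa e_\sigma\fr x$ equals $z_{i_1}\cdots z_{i_n}$ if $i_0=p$, and is zero otherwise. By \eqref{face}, the left-hand side takes $\fr x$ to $\fr0^pP_p$, where
$$
P_i=\sum_{\sigma:\ i_0=i}z_{i_0i_1}\cdots z_{i_{n-1}i_n}\lambda_{N+1}^{N-i_n},
\qquad
z_{ik}=\lambda_k^{k-i}-\lambda_{k+1}^{k-i}.
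$$
We prove that $P_i=\lambda_{i+1}\cdots\lambda_N$ by descending induction on $i\le N$. Fix $i$ and put $A_k=\lambda_k^{k-i-1}(\lambda_k\cdots\lambda_N)$ for $i<k\le N+1$ (the product in brackets is empty for $k=N+1$). Sorting the faces with $n>0$ by $k=i_1$ and using the induction hypothesis, we get
$$
P_i=\lambda_{N+1}^{N-i}+\sum_{k=i+1}^Nz_{ik}P_k
=A_{N+1}+\sum_{k=i+1}^N(A_k-A_{k+1})=A_{i+1}=\lambda_{i+1}\cdots\lambda_N.
$$
Since $x_1=\dots=x_p=0$, this gives $\fr0^pP_p=\fr x$.
\end{proof}


\head{\S~7. Necessity}

For a singular chain $c=\sum k_is_i\in S_nY$, put $\fr c=\sum k_i\fr{s_i}\in L(\Delta^n,Y)$. Then $\fr{\partial c}=\fr c\,\delta$ for $n>0$.

\begin{claim}[7.1. Proposition.]
If $X$ is valid and finitary, then, for any space $Y$, every straight invariant $f\colon[X,Y]\to M$ equals $d\circ h$ for some homomorphism $d\colon[SX,SY]\to M$.
\end{claim}

\begin{proof}
Choose a homomorphism $F\colon L(X,Y)\to M$ with $F(\fr a)=f([a])$, $a\in C(X,Y)$. The space $X$ has the homotopy type of a finite simplicial complex \cite[Theorems 4.5 and 2C.5]{H}. So there are a subcomplex $K$ of some $\Delta^N$ and continuous maps $q\colon X\to|K|$ and $r\colon|K|\to X$ with $rq\simeq\id$.

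Put $E_\sigma=e_\sigma\fr q$. If $e_\sigma\fr x\ne0$, then the barycentric coordinates $x_{i+1}-x_i$, $i\in\sigma$, are all positive; for $x\in|K|$, this forces $\sigma\in K$. Thus $E_\sigma=0$ for $\sigma\notin K$. Consequently, after composing with $\fr q$, we may restrict the sums in Lemmas 6.1 and 6.2 to faces in $K$.

For a chain map $v\colon SX\to SY$, put
$$
W(v)=\sum_{\sigma\in K}\fr{v(r\sigma)}\,\kappa\,E_\sigma\in L(X,Y).
$$
This is additive in $v$. For $a\in C(X,Y)$, Lemma~6.2 gives $W(Sa)=\fr{arq}$, whence
\begin{equation}\label{value}
F(W(Sa))=f([arq])=f([a]).
\end{equation}

Suppose that $v$ is null-homotopic, $v=\partial\eta+\eta\partial$. Collecting the terms that contain $\eta(r\sigma)$, and then using Lemma~6.1 and \eqref{contr}, we get
\begin{align*}
W(v)&=\sum_{\sigma\in K}\fr{\eta(r\sigma)}
\Bigl(\delta\kappa E_\sigma+\sum_{\tau\in K}[\tau:\sigma]\,\kappa E_\tau\Bigr)\\
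&=\sum_{\sigma\in K}\fr{\eta(r\sigma)}(\delta\kappa+\kappa\delta)E_\sigma
=\sum_{\sigma\in K}\fr{\eta(r\sigma)}E_\sigma.
\end{align*}
This is an integer combination of elements $\fr sE_\sigma$, where $\sigma$ is a face of some dimension $n$ and $s\colon\Delta^{n+1}\to Y$ is a singular simplex. By \eqref{alt},
$$
F(\fr sE_\sigma)=\sum_\alpha(-1)^{\alpha_0+\dots+\alpha_n}f([s\,b_\alpha\,q]).
$$
Since $\Delta^{n+1}$ is convex, the maps $s\,b_\alpha\,q$ are homotopic to one another, and so this sum vanishes. Hence $F(W(v))=0$.

Therefore $d([v])=F(W(v))$ is a well-defined homomorphism $[SX,SY]\to M$. By \eqref{value}, $d\circ h=f$.
\end{proof}


\end{document}
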